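# The iteration complexity of policy iteration for the linear quadratic regulator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Policy iteration for the linear quadratic regulator (LQR) is Newton's method for the algebraic Riccati equation. The known global bounds on its number of iterations grow linearly with a condition number, so they can be exponential in the input length. We prove that
$$O\big(\min\{n,\log\kappa\}\log(r\kappa)+\log\log(1/\varepsilon)\big)$$
iterations give relative error $\varepsilon$ from any stabilizing gain, in discrete and continuous time. Here $n$ is the state dimension, $r$ is the rank of the input matrix, and $\kappa$ compares the initial value matrix with the state weight. We construct single-input discrete-time problems that need $\Omega(\log^2\kappa)$ iterations, so the dependence on $\kappa$ is sharp. We also prove linear convergence in the critical case for every Jordan structure, at a rate that depends only on $n$.

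## 1. The problem and the results

### 1.1 Setting

Let $A\in\mathbb R^{n\times n}$, $B\in\mathbb R^{n\times m}$ and $r=\operatorname{rank}B\ge1$. Let $Q,R$ be real symmetric. For complex vectors write $P[x]=x^*Px$. The stage cost is $c(x,u)=Q[x]+R[u]$.

A matrix is *stable* if its spectrum lies in the open unit disc (discrete time) or the open left half-plane (continuous time). Let $\Gamma$ be the boundary of that region.

Put $A_k=A-BK_k$. Discrete-time policy iteration (Hewer [2]) is
$$P_k=Q+K_k^TRK_k+A_k^TP_kA_k,\qquad H_k=R+B^TP_kB,\qquad K_{k+1}=H_k^{-1}B^TP_kA. \tag{1d}$$
In continuous time (Kleinman [1]) we assume $R\succ0$ and rescale the input so that $R=I$. The iteration is
$$A_k^TP_k+P_kA_k+Q+K_k^TK_k=0,\qquad H_k=I,\qquad K_{k+1}=B^TP_k. \tag{1c}$$
The Riccati equation is (1) with every index replaced by $*$.

**Standing assumption.** The matrix $A_0$ is stable. The Riccati equation has a symmetric solution $P_*$ such that $H_*\succ0$ and the spectrum of $A_*$ lies in the closed stability region.

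Given a stable $A_0$, such a solution exists whenever $Q\succeq0$ and $R\succ0$ [3]. Indefinite $Q$ is also allowed. The problem is *critical* if $A_*$ has an eigenvalue on $\Gamma$.

The problem is *regular* if $Q,R\succ0$. Then $A_*$ is stable and $P_*\succ0$ is the optimal value matrix. For a regular problem, fix numbers $3\le\tau\le\kappa$ with
$$P_*\preceq\tau Q,\qquad P_0\preceq\kappa Q .$$
In continuous time these numbers depend on the unit of time, which we choose so that $\|B^TP_0B\|=1$. This loses nothing, since replacing $(A,B,Q,K_k)$ by $(A/s,B/\sqrt s,Q/s,K_k/\sqrt s)$ leaves every $P_k$ unchanged.

### 1.2 Previous results

Kleinman [1] and Hewer [2] proved monotone and eventually quadratic convergence. The complexity question is how long the initial phase can last. To our knowledge, the best global bounds are the following.

- Fazel, Ge, Kakade and Mesbahi [4] bound the number of iterations by $(\|\Sigma_*\|/\mu)\log(\text{initial gap}/\varepsilon)$. Here $\Sigma_*$ is the optimal state correlation matrix and $\mu$ is the least eigenvalue of the initial covariance. The prefactor is at least $1/(1-|\lambda|^2)$ for every eigenvalue $\lambda$ of $A_*$, and it can be of order $\tau$. Jansch-Porto, Hu and Dullerud [5] extend this bound to Markovian jump systems.
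- Krauth, Tu and Recht [6] have a smaller logarithmic factor, with a prefactor of at least $\|P_0\|/\lambda_{\min}(Q)$.

Both prefactors can be exponential in the bit length of the data. See [7, 8] for local rates and robustness. For finite Markov decision processes, policy iteration can in fact take exponentially many steps [9], even with deterministic transitions [10]. Riccati equations can be solved quickly by other algorithms, such as doubling [11]; our question concerns policy iteration itself.

In the critical case, Guo and Lancaster [12] and Guo [13] proved that convergence is either quadratic or linear with ratio $1/2$, provided the eigenvalues on $\Gamma$ are semisimple. For Jordan blocks of size $p$ the expected ratio is $2^{-1/p}$. We know of no earlier proof of any linear rate for general Jordan structure.

### 1.3 New results

**Theorem 1 (upper bound).** For every regular problem, in discrete or continuous time, there is
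$$N=O\big(\min\{n,\log\kappa\}\,\log(r\kappa)\big)$$
such that $P_*\preceq P_{N+j}\preceq(1+2^{-2^j})P_*$ for all $j\ge0$. Explicitly, with $L=\log(16\,r\tau\log\kappa)$, one can take
$$N=\Big\lceil\min\big\{1+(2+\log\kappa)L,\ \ 12nL+2r\log\kappa\big\}\Big\rceil+1+\lceil\log_2 4\kappa\rceil .$$

For rational data, $P_0$ solves a nonsingular rational linear system, so $\log\kappa$ can be taken polynomial in the input length. Policy iteration therefore needs only polynomially many iterations and arithmetic operations.

**Theorem 2 (lower bound).** For each $n\ge6$ there is a regular single-input discrete-time problem with $n$ states, $K_0=0$ and $\kappa=n(n+1)$, such that $P_k\preceq2P_*$ implies
$$k\ge\frac{\log^2(n/6)}{4\pi^2}-\frac{\log(2n)}{\pi}.$$

So for discrete-time problems with one input, or with $r\le\kappa^{O(1)}$, the worst-case number of iterations needed to come within a factor 2 of the optimum is $\Theta(\log^2\kappa)$.

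Theorem 1 rests on a one-step estimate. Put $\Delta_k=P_k-P_*$ and define the *gap*
$$g_k=\log\frac{\det H_k}{\det H_*}\quad\text{(discrete time)},\qquad g_k=\operatorname{tr}(B^T\Delta_kB)\quad\text{(continuous time)}.$$

**Theorem 3 (one-step progress).**

(a) Under the standing assumption alone, for all $k\ge0$,
$$g_k-g_{k+1}\ge\frac{g_k}{12n+2g_k}\quad\text{(discrete time)},\qquad g_k-g_{k+1}\ge\frac{g_k}{10n}\quad\text{(continuous time)}.$$

(b) For regular problems and all $k\ge1$,
$$g_k-g_{k+1}\ge \frac{g_k}{2+\log\kappa}.$$

**Theorem 4 (critical case).** Under the standing assumption, in discrete or continuous time,
$$\|P_k-P_*\|\le C_1e^{-k/(12n)} .$$
If $A_*$ has a Jordan block of size $p$ with eigenvalue on $\Gamma$, then also
$$\|P_k-P_*\|\ge C_2\,2^{-k/p}.$$
The constants $C_1,C_2>0$ depend on the problem and on $K_0$, but not on $k$.

Thus the quadratic alternative in [12, 13] never occurs in our setting. The order $1/n$ of the exponent is optimal: take $Q=0$, $R=I$, and a controllable pair in which $A$ is a single Jordan block on $\Gamma$.

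**Method.** The key idea of [5], which has roots in [1, 2], is that the current value function is a Lyapunov function for the next closed loop. We apply this identity to the next closed loop driven by a sinusoid. The result is a matrix function $0\preceq M\preceq I$ on $\Gamma$. The gap is the integral of $-\log\det M$, and the progress in one step is at least the integral of $\operatorname{tr}(I-M)$. Comparing these two integrals costs a factor $\log\kappa$ or $n$, whereas the usual gradient-domination inequality costs a full condition number.

## 2. The Lyapunov identity

Put
$$W_k=K_k-K_*,\qquad D_k=K_k-K_{k+1},\qquad E_k=D_k^TH_kD_k .$$
In discrete time define
$$\nabla_P(x,u)=P[Ax+Bu]-P[x],\qquad \mathcal L_k(Z)=Z-A_k^TZA_k.$$
In continuous time define
$$\nabla_P(x,u)=2\operatorname{Re}\,x^*P(Ax+Bu),\qquad \mathcal L_k(Z)=-A_k^TZ-ZA_k.$$
The index $k=*$ is allowed. In both cases $\nabla_P(x,-K_kx)=-\mathcal L_k(P)[x]$. If $A_k$ is stable, then $\mathcal L_k^{-1}$ exists and preserves the semidefinite order.

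Suppose $H_k\succ0$. Completing the square in $u$ gives
$$c(x,u)+\nabla_{P_k}(x,u)=H_k[u+K_{k+1}x]-E_k[x], \tag{2}$$
$$c(x,u)+\nabla_{P_*}(x,u)=H_*[u+K_*x]. \tag{3}$$
The remainder in (2) is determined by the fact that the left side vanishes at $u=-K_kx$.

**Lemma 5.** The iteration is well defined, every $A_k$ is stable, and $0\preceq\Delta_{k+1}\preceq\Delta_k$. Moreover,
$$\mathcal L_k(\Delta_k)=W_k^TH_*W_k, \tag{4}$$
$$\mathcal L_{k+1}(\Delta_k)=W_{k+1}^TH_*W_{k+1}+E_k, \tag{5}$$
$$\mathcal L_{k+1}(P_k-P_{k+1})=E_k, \tag{6}$$
$$\mathcal L_*(\Delta_k)=E_k-W_{k+1}^TH_kW_{k+1}. \tag{7}$$

*Proof.* Suppose $A_k$ is stable. Setting $u=-K_kx$ in (3) gives (4). Hence $\Delta_k\succeq0$ and $H_k\succeq H_*\succ0$. Subtract (3) from (2). The choices $u=-K_{k+1}x$ and $u=-K_*x$ give (5) and (7).

Suppose $A_{k+1}x=\lambda x$ with $x\ne0$ and $\lambda$ outside the open stability region. Then $\mathcal L_{k+1}(\Delta_k)[x]\le0$, so (5) forces $D_kx=0$. This gives $A_kx=\lambda x$, a contradiction. So $A_{k+1}$ is stable.

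Finally, subtracting (4) at index $k+1$ from (5) gives (6), and hence $P_{k+1}\preceq P_k$. ∎

### Frequency form

For $z\in\Gamma$ put
$$X_k(z)=(zI-A_k)^{-1}B,\qquad S_k=I-W_kX_k,\qquad \Phi_k=S_k^*H_*S_k .$$
Since $A_k+BW_k=A_*$, we have
$$\det S_k(z)=\frac{\det(zI-A_*)}{\det(zI-A_k)}. \tag{8}$$

Given $v\in\mathbb C^m$, let $x=X_kv$ and $u=v-K_kx$. Then $Ax+Bu=zx$, so $\nabla_P(x,u)=0$ for every symmetric $P$. Also $u+K_*x=S_kv$. Thus (3) gives the return-difference identity
$$\Phi_k[v]=c(x,u). \tag{9}$$
Making the same choice at index $k+1$ in (2) gives
$$\Phi_{k+1}=H_k-X_{k+1}^*E_kX_{k+1}. \tag{10}$$

Fix $k$ and set
$$M(z)=H_k^{-1/2}\Phi_{k+1}(z)H_k^{-1/2}.$$
By (10), $0\preceq M\preceq I$.

Write $\langle f\rangle=\frac1{2\pi}\int_\Gamma f(z)\,|dz|$. Parseval's identity and (6) give
$$\langle X_{k+1}^*E_kX_{k+1}\rangle=B^T(P_k-P_{k+1})B.$$
It follows that
$$\langle1-\det M\rangle\le\langle\operatorname{tr}(I-M)\rangle\le g_k-g_{k+1}. \tag{11}$$
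The first inequality is $1-\prod t_i\le\sum(1-t_i)$ for $t_i\in[0,1]$. The second is an equality in continuous time. In discrete time it reads $\operatorname{tr}(I-H_k^{-1}H_{k+1})\le-\log\det(H_k^{-1}H_{k+1})$, which follows from $1-t\le-\log t$.

## 3. Proof of Theorem 3

Let $\alpha_1,\dots,\alpha_n$ be the eigenvalues of $A_{k+1}$, and $\beta_1,\dots,\beta_n$ those of $A_*$. We use principal logarithms.

In discrete time define, on the unit disc,
$$\ell(\zeta)=\frac{g_k}2+\sum_j\log(1-\alpha_j\zeta)-\sum_j\log(1-\beta_j\zeta),$$
and identify boundary points by $\zeta=1/z$. In continuous time define, on the right half-plane,
$$\ell(z)=\sum_j\log(z-\alpha_j)-\sum_j\log(z-\beta_j).$$
In continuous time $W_{k+1}=B^T\Delta_k$, so $\operatorname{tr}(A_*-A_{k+1})=g_k$. Hence $\ell(z)=g_k/z+O(|z|^{-2})$ at infinity.

In both cases each of the $2n$ logarithms has imaginary part at most $\pi/2$ in absolute value. Together with (8), this gives
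$$|\operatorname{Im}\ell|\le\pi n,\qquad\text{and}\qquad \det M=e^{-2\operatorname{Re}\ell}\ \text{ on the boundary}. \tag{12}$$
In particular $\operatorname{Re}\ell\ge0$ on the boundary, apart from finitely many singular points.

We use two standard mean-value formulas. Let $h$ be bounded and analytic, and continuous up to the boundary except at finitely many points.

- On the disc, $\langle\operatorname{Re}h\rangle=\operatorname{Re}h(0)$.
- On the half-plane, if $h(z)=a/z+O(|z|^{-2})$ with $a$ real, then $\langle\operatorname{Re}h\rangle=a/2$. This is Cauchy's theorem on large half-discs.

**Part (b).** Here $A_*$ is stable, so $\ell$ is bounded. Taking $h=\ell$ gives the Jensen–Bode formula
$$g_k=\langle-\log\det M\rangle. \tag{13}$$

We claim that $E_k\preceq P_0$. In discrete time, (6) gives $E_k\preceq P_k-P_{k+1}\preceq P_0$. In continuous time put $Z=P_{k-1}-P_k$, so that $0\preceq Z\preceq P_0$. Then
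$$E_k=ZBB^TZ\preceq\|B^TZB\|\,Z\preceq P_0,$$
by the choice of time unit. This proves the claim.

Hence $E_k[x]\le\kappa Q[x]\le\kappa\,c(x,u)$. By (9) and (10), $H_k\preceq(1+\kappa)\Phi_{k+1}$. So every eigenvalue $t$ of $M$ lies in $[1/(1+\kappa),1]$. For such $t$,
$$-\log t=-t\log t-(1-t)\log t\le(1-t)\big(1+\log(1+\kappa)\big)\le(1-t)(2+\log\kappa).$$
Sum over the eigenvalues, integrate, and apply (11) and (13). This proves (b).

**Part (a).** Now $\det M$ may vanish, so we use the bound on $\operatorname{Im}\ell$ instead. The device is the one used for conjugates of bounded functions [14, Ch. VII].

Let $0<\xi\le1/(\pi n)$ and $h=\sin(\xi\ell)$. By (12), $h$ is bounded. At a boundary point write $\ell=a+ib$, where $a\ge0$. Then
$$\operatorname{Re}h=\sin(\xi a)\cosh(\xi b)\le\cosh(1)\min\{1,a/\pi\}\le\frac{\cosh 1}{1-e^{-2\pi}}\,(1-e^{-2a}).$$
The last step uses the concavity and monotonicity of $1-e^{-2a}$. The constant is less than $1.55$. By (11) and (12),
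$$\langle\operatorname{Re}h\rangle\le1.55\,(g_k-g_{k+1}).$$

In continuous time take $\xi=1/(\pi n)$. The left side equals $g_k/(2\pi n)$, and $1.55\cdot2\pi<10$.

In discrete time take $\xi=2/(2\pi n+g_k)$. The left side equals
$$\sin\frac{g_k}{2\pi n+g_k}\ \ge\ \frac{0.84\,g_k}{2\pi n+g_k},$$
and $(1.55/0.84)(2\pi n+g_k)\le12n+2g_k$. This proves (a). ∎

By (a), the quantity $12n\log g_k+2g_k$ falls by at least 1 in each step while the gap is positive. So in both time domains
$$g_k\le g_0\exp\Big(\frac{2g_0-k}{12n}\Big). \tag{14}$$

## 4. Proof of Theorem 1

The gap measures $\Delta_k$ only on the range of $B$. The next lemma lets us control the whole matrix.

Let $d_k$ be the least $d\ge0$ with $B^T\Delta_kB\preceq dH_*$. The sequence $d_k$ is nonincreasing, and $d_k\le e^{g_k}-1$.

**Lemma 6.** Under the standing assumption,
$$W_{k+1}^TH_kW_{k+1}\preceq d_k\Delta_k, \tag{15}$$
$$\mathcal L_*(\Delta_k)\succeq-d_k\Delta_k,\qquad \mathcal L_*(\Delta_{k+1})\preceq4d_k\Delta_k. \tag{16}$$

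*Proof.* In continuous time, (15) is the inequality $\Delta_kBB^T\Delta_k\preceq\|B^T\Delta_kB\|\Delta_k$.

In discrete time, subtract $H_*K_*=B^TP_*A$ from $H_kK_{k+1}=B^TP_kA$. This gives
$$H_*W_{k+1}=B^T\Delta_kA_{k+1}.$$
Put $w=W_{k+1}x$ and $y=A_{k+1}x$. By Cauchy–Schwarz,
$$H_*[w]=(Bw)^*\Delta_ky\le\big(d_kH_*[w]\big)^{1/2}\Delta_k[y]^{1/2},$$
so $H_*[w]\le d_k\Delta_k[y]$. By (5), $\Delta_k[y]+H_*[w]\le\Delta_k[x]$. Therefore
$$H_k[w]\le(1+d_k)H_*[w]\le d_k\big(\Delta_k[y]+H_*[w]\big)\le d_k\Delta_k[x].$$
This proves (15).

The first part of (16) follows from (7) and (15). For the second, use (7), $D_{k+1}=W_{k+1}-W_{k+2}$ and $H_{k+1}\preceq H_k$:
$$\mathcal L_*(\Delta_{k+1})\preceq E_{k+1}\preceq2d_k\Delta_k+2d_{k+1}\Delta_{k+1}\preceq4d_k\Delta_k .\qquad∎$$

Now let the problem be regular, and let $\varepsilon_k$ be the least $\varepsilon\ge0$ with $\Delta_k\preceq\varepsilon P_*$. We have $\mathcal L_*(P_*)\succeq Q$ and $\Delta_k\preceq\min\{\kappa,\tau\varepsilon_k\}Q$. Applying $\mathcal L_*^{-1}$ to the second inequality in (16) gives
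$$\varepsilon_{k+1}\le4d_k\min\{\kappa,\tau\varepsilon_k\}. \tag{17}$$
Also $B^TP_*B\preceq H_*$, which in continuous time follows from the choice of time unit. Hence $d_k\le\varepsilon_k$.

*First phase.* We have $g_0\le r\log\kappa$. In discrete time this holds because $P_0\preceq\kappa Q\preceq\kappa P_*$ gives $H_0\preceq\kappa H_*$, while $H_0-H_*$ has rank at most $r$. In continuous time $g_0\le\operatorname{tr}(B^TP_0B)\le r$.

Let $N_1$ be the first term in the formula for $N$. By Theorem 3(b) or by (14), every $k\ge N_1$ satisfies
$$g_k\le e^{-L}r\log\kappa=\frac1{16\tau},\qquad\text{and hence}\qquad d_k\le\frac1{8\tau}.$$

*Second phase.* By (17), $\varepsilon_{N_1+1}\le\kappa/(2\tau)$, and $\varepsilon_{k+1}\le\varepsilon_k/2$ for $k\ge N_1$. Hence $\varepsilon_N\le1/(8\tau)$.

*Third phase.* By (17) and $d_k\le\varepsilon_k$, we have $4\tau\varepsilon_{k+1}\le(4\tau\varepsilon_k)^2$. Hence $4\tau\varepsilon_{N+j}\le2^{-2^j}$.

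Finally, $L=O(\log(r\kappa))$ and $r\le n$ give the stated order of $N$. ∎

## 5. Proof of Theorem 2

Consider any regular single-input discrete-time problem. Put
$$f_k(\zeta)=1-\zeta W_k(I-\zeta A_k)^{-1}B=\frac{\det(I-\zeta A_*)}{\det(I-\zeta A_k)} .$$
This function is analytic and has no zeros on the closed unit disc. On the circle it equals $S_k(1/\zeta)$. Let $\arg f_k$ be the continuous branch that vanishes at $0$.

We show that this phase changes slowly with $k$ and is small for a good policy. We then construct a problem in which it is initially large.

### Step 1. One iteration changes the phase by less than π/2

On the circle,
$$\frac{f_{k+1}}{f_k}(1/z)=\frac{\det(zI-A_k)}{\det(zI-A_{k+1})}=1+D_kX_{k+1}(z).$$
By (10), $|D_kX_{k+1}|\le1$. The maximum principle gives $|f_{k+1}/f_k-1|\le1$ on the disc. The ratio has no zeros, so its real part is positive. (Wilson [15] used the same positivity in spectral factorization.) Therefore
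$$|\arg f_k(\zeta)-\arg f_0(\zeta)|\le k\pi/2. \tag{18}$$

### Step 2. A good policy has small phase

Suppose $\Delta_k\preceq P_*$. Fix $|\zeta|<1$ and let $y=(I-\zeta A_k)^{-1}B$. Then
$$f_k'(\zeta)=-W_k(I-\zeta A_k)^{-2}B=-\sum_{t\ge0}\zeta^tW_kA_k^ty.$$
By Cauchy–Schwarz and (4),
$$H_*|f_k'(\zeta)|^2\le\frac{\Delta_k[y]}{1-|\zeta|^2}\le\frac{P_*[y]}{1-|\zeta|^2}.$$

Now take $x=\zeta y$ and $u=1-K_kx$ in (3). Then $Ax+Bu=y$ and $u+K_*x=f_k(\zeta)$. Since $c\ge0$,
$$(1-|\zeta|^2)P_*[y]\le H_*|f_k(\zeta)|^2 .$$
The last two inequalities give $|f_k'/f_k|\le1/(1-|\zeta|^2)$.

Put $\rho=1-1/n$. Integrating along the radius from $0$ to $i\rho$ gives
$$|\arg f_k(i\rho)|\le\frac12\log\frac{1+\rho}{1-\rho}\le\frac12\log(2n). \tag{19}$$

### Step 3. A problem with large initial phase

Let $A$ be the shift, with $Ae_j=e_{j+1}$ for $j<n$ and $Ae_n=0$. Let
$$B=e_1,\qquad K_0=0,\qquad R=n,\qquad Q=I+n\Pi,\qquad \Pi_{jl}=\frac1{2\pi}\int_{-\pi/2}^{\pi/2}e^{i(j-l)s}\,ds .$$
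The matrix $\Pi$ is real symmetric, and $0\preceq\Pi\preceq I$. Therefore
$$P_0=\sum_{t<n}(A^T)^tQA^t\preceq n(n+1)I\preceq n(n+1)Q.$$

Here $X_0(z)=(z^{-1},\dots,z^{-n})^T$. By (9), $\Phi_0(e^{i\theta})=n(2+n\sigma(\theta))$, where
$$\sigma(\theta)=\frac1{2\pi}\int_{\theta-\pi/2}^{\theta+\pi/2}\frac{\sin^2(ns/2)}{n\sin^2(s/2)}\,ds.$$
This is the Fejér mean of the indicator function of $[-\pi/2,\pi/2]$, and it is even.

The Fourier partial sums of that indicator at $\pi/2+t$ have the form
$$\frac12-\frac2\pi\sum_{l=1}^{J}\frac{\sin(2l-1)t}{2l-1}.$$
The sine sum is odd in $t$ and nonnegative on $[0,\pi]$. Indeed, it is symmetric about $\pi/2$ and equals $\int_0^t\frac{\sin 2Js}{2\sin s}\,ds$, and $1/\sin s$ decreases on $(0,\pi/2]$. Averaging the partial sums gives
$$\sigma(\pi/2+t)\le\tfrac12\le\sigma(\pi/2-t)\qquad(0<t<\pi).$$
On the same interval,
$$\sigma(\pi/2+t)\le\frac1{2\pi n}\int_t^{t+\pi}\frac{ds}{\sin^2(s/2)}=\frac2{\pi n\sin t}.$$
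Hence
$$V(t):=\frac{2+n\sigma(\pi/2-t)}{2+n\sigma(\pi/2+t)}\ge\max\Big\{1,\frac{n\sin t}6\Big\}\qquad(0<t<\pi).$$

Since $H_*|f_0(e^{i\theta})|^2=n(2+n\sigma(\theta))$, the conjugate Poisson formula gives
$$\arg f_0(i\rho)=\frac1{4\pi}\int_0^\pi G(t)\log V(t)\,dt,\qquad G(t)=\frac{2\sin t}{(1-\rho)^2/\rho+4\sin^2(t/2)} .$$
The integrand is nonnegative. If $t\le\pi/2$ and $\sin t\ge6/n$, then $(1-\rho)^2/\rho\le2/n^2\le4\sin^2(t/2)$. For these $t$ we get $G(t)\ge\frac12\cot(t/2)\ge\cot t$. Substituting $s=\sin t$,
$$\arg f_0(i\rho)\ge\frac1{4\pi}\int_{6/n}^1\log\frac{ns}6\,\frac{ds}s=\frac{\log^2(n/6)}{8\pi}. \tag{20}$$

If $P_k\preceq2P_*$, then (18), (19) and (20) give
$$\frac{k\pi}2\ge\frac{\log^2(n/6)}{8\pi}-\frac12\log(2n).\qquad∎$$

## 6. Proof of Theorem 4

In this section implied constants may depend on everything except $k$. Let $T(t)=A_*^t$ in discrete time and $T(t)=e^{tA_*}$ in continuous time. By (14),
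$$d_k=O(e^{-k/(12n)}).$$

**Upper bound.** Let $Z=\Delta_{k+1}$. By (16), $\|\mathcal L_*(Z)\|\le4d_k\|\Delta_0\|$. Telescoping along a trajectory gives
$$\big|Z[T(t)x]-Z[x]\big|\le4d_k\|\Delta_0\|\sum_{0\le s<t}\|T(s)x\|^2,$$
with an integral in place of the sum in continuous time. This has two consequences.

- If $x$ lies in the stable subspace of $A_*$, letting $t\to\infty$ gives $Z[x]=O(d_k)$.
- Since $Z[Bv]\le d_kH_*[v]$, we get $Z[T(t)Bv]=O(d_k)$ for each fixed $t$ and $v$.

The pair $(A_*,B)$ is stabilizable, so vectors of these two kinds span $\mathbb C^n$. Fix a basis among them. Since $Z\succeq0$, the bounds on this basis give $\|Z\|=O(d_k)$, as required.

**Lower bound.** Choose $\lambda\in\Gamma$ and vectors $y$ and $v\ne0$ with
$$(A_*-\lambda I)^{p-1}y=v,\qquad A_*v=\lambda v.$$
Put $w_k=W_kv$. Then $w_0\ne0$, since otherwise $A_0v=\lambda v$.

Because $\lambda\in\Gamma$, we have $\mathcal L_*(\Delta_k)[v]=0$. So (7) gives $H_k[w_k-w_{k+1}]=H_k[w_{k+1}]$. By the triangle inequality,
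$$H_*[w_k]\le H_k[w_k]\le4H_k[w_{k+1}]\le4(1+d_k)H_*[w_{k+1}].$$
Since $\sum d_k<\infty$, it follows that $4^{-k}=O(H_*[w_{k+1}])$. With (15), this gives
$$4^{-k}=O\big(d_k\,\Delta_k[v]\big). \tag{21}$$
In particular $d_k>0$.

It remains to bound $\Delta_k[v]$. The first inequality in (16) gives
$$\Delta_k[T(t)y]\le e^{d_kt}\Delta_k[y].$$
Write $T(t)y=\lambda^tq(t)$ in discrete time and $T(t)y=e^{\lambda t}q(t)$ in continuous time. The scalar factor has modulus 1. The vector polynomial $q$ has degree $p-1$ and leading coefficient $\eta v/(p-1)!$, where $|\eta|=1$.

Take the $(p-1)$-st finite difference of $q$ with step $h=\lceil1/d_k\rceil$:
$$\eta\,h^{p-1}v=\sum_{j=0}^{p-1}(-1)^{p-1-j}\binom{p-1}{j}q(jh).$$
Since $d_kh\le1+d_0$, the triangle inequality for the seminorm $\Delta_k[\cdot]^{1/2}$ gives
$$h^{2p-2}\Delta_k[v]\le4^{p-1}e^{(p-1)(1+d_0)}\Delta_k[y].$$
Hence $\Delta_k[v]=O(d_k^{2p-2}\|\Delta_k\|)$. Since $d_k=O(\|\Delta_k\|)$, (21) yields $4^{-k}=O(\|\Delta_k\|^{2p})$. ∎

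## 7. Scope

All bounds concern exact arithmetic and time-invariant systems without multiplicative noise. Theorem 1 improves the worst case; when $\tau$ is very small, the bound of [4] can be smaller. Theorem 2 is proved in discrete time only, and we do not know whether the dependence on $r$ in Theorem 1 is necessary. Theorem 4 proves linear convergence and shows that the ratio $2^{-1/p}$ cannot be beaten. It does not show that this ratio is always attained.
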